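\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[$K(\pi,1)$-ness and freeness for Nori's group scheme]
{$K(\pi,1)$-ness and freeness \\ for Nori's fundamental group scheme}
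\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Two basic theorems about \'etale fundamental groups in
characteristic~$p$ are extended to Nori's fundamental group scheme.
 First, every connected reduced affine scheme of finite type over
an algebraically closed field of characteristic~$p$ is a $K(\pi,1)$
in the flat topology: its cohomology with finite group scheme
coefficients is the cohomology of its fundamental group scheme.
 Second, the geometric Shafarevich conjecture holds for finite group
schemes: over the function field of a curve, every finite embedding
problem has a proper solution.
 The kernel may be an arbitrary finite group scheme, and there is no
restriction on~$p$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

 A connected scheme is called an \emph{\'etale $K(\pi,1)$} if
its cohomology with coefficients in any finite locally constant sheaf
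coincides with the cohomology of its fundamental group.
 A profinite group of countably infinite rank is \emph{free} if and only
if every surjection from it onto a finite group $G$ lifts, along any
surjection of finite groups $E\rarrow G$, to a surjection onto~$E$.
 In any rank, one expresses the latter property by saying that
all finite embedding problems have proper solutions.

 Let $k$ be an algebraically closed field of characteristic $p>0$.
 Both properties are known to hold over~$k$ in great generality.
 Achinger~\cite{Ach} proved that every connected affine scheme of
characteristic~$p$ is an \'etale $K(\pi,1)$.
 Harbater~\cite{Har} and Pop~\cite{Pop} proved the geometric case of
the Shafarevich conjecture: the absolute Galois group of the function
field of a curve over~$k$ is free of infinite rank.

 However, \'etale coverings see only a part of what happens in
characteristic~$p$.
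 The $p$-torsion in the Picard and Brauer groups, for example, is
governed by flat cohomology with coefficients in~$\mu_p$.
 The object classifying torsors under all finite group schemes is
Nori's \emph{fundamental group scheme} $\pi=\pi^N(X,x)$ \cite{Nori}.
 The problem addressed in this paper is whether the two theorems
remain true for~$\pi$.
 We show that they do:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item if $X$ is a connected reduced affine scheme of finite type
over~$k$, then the map $H^*(\pi,A)\rarrow H^*_{\mathrm{fppf}}(X,A_X)$
is an isomorphism for every finite commutative group scheme $A$ with
an action of~$\pi$ (Theorem~\ref{kpi1-theorem});
\item if $K$ is the function field of a curve over~$k$ and
$E\rarrow G$ is a surjection of finite group schemes over~$k$, then
every irreducible $G$-torsor over $K$ lifts to an irreducible
$E$-torsor (Theorem~\ref{freeness-theorem}).
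\end{enumerate}
 Here a torsor is called \emph{irreducible} (or Nori-reduced) if it is
not induced from a proper closed subgroup scheme.
 The \'etale theorems are used in the proofs, and are particular cases
of~(i) and~(ii).

 The usual way to prove that a space is a $K(\pi,1)$ is to kill
cohomology classes on coverings and apply Shapiro's lemma.
 For group schemes this runs into two difficulties.
 The module coinduced from a finite one is in general not finite.
 Also, Galois closures of towers of torsors are a delicate
matter; see~\cite{ABETZ}, where they are constructed over proper
bases.
 We work with smooth coefficient groups as an intermediate step, and
show that their cohomology in positive degrees comes from finite
submodules.
 This reduces~(i) to a surjectivity statement, whose essential case
is that of $H^2(X,\mu_{p^m})$.

 The usual way to solve an embedding problem with a noncommutative
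kernel relies on the conjugacy of Sylow subgroups and on patching.
 Neither is used here for infinitesimal kernels.
 A lifting of a torsor along a kernel of height one is a connection
with zero $p$-curvature.
 On a curve, the $p$-curvature of an arbitrary connection generates
a \emph{commutative} Lie algebra, so it can be removed by a commutative
calculation.
 We then make the lifting irreducible by giving the connection enough
poles.

 The closest earlier work on~(ii) known to us concerns Otabe's purely
inseparable analogue of the Abhyankar conjecture~\cite{Ot1}, which
predicts the finite connected quotients of $\pi$ for a fixed affine
curve.
 Embedding problems with solvable kernels are studied in~\cite{Ot2},
and simple group schemes are treated for $p>5$ in~\cite{OTZ} by means
of the classification of simple Lie algebras.
 For the local fundamental group scheme of a field, see~\cite{RTZ}.
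 Our argument needs no classification.
 It does not control the set of poles, and so does not settle Otabe's
conjecture (cf.\ Example~\ref{no-pole-control}).

\section{Cohomology of the Fundamental Group Scheme}
\label{cohomology-secn}

 Throughout the paper, $k$~is an algebraically closed field of
characteristic $p>0$.
 Group schemes are affine, and are defined over~$k$ unless another base
is indicated.
 Torsors and cohomology refer to the fppf topology.
 The identity component of a group scheme $G$ is denoted by $G^0$,
and the relative Frobenius morphism by $\Fr\colon G\rarrow G^{(p)}$.
 A finite group scheme killed by $\Fr$ is said to have \emph{height
one}.
 Such group schemes are equivalent to finite-dimensional restricted Lie
algebras, compatibly with base change~\cite[II, \S7]{DG}.

 Let $X$ be a connected reduced scheme of finite type over~$k$, with
a point $x\in X(k)$.
 By~\cite[Chapter~II]{Nori}, there is a profinite group scheme
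$\pi=\pi^N(X,x)$ such that homomorphisms from $\pi$ to a finite group
scheme $G$ correspond, functorially in $G$, to isomorphism classes of
$G$-torsors over $X$ with a marked $k$-point above~$x$.

 By a \emph{$G$-module} we mean a commutative group scheme $A$ of finite
type on which the finite group scheme $G$ acts by automorphisms.
 It defines a sheaf on the classifying stack $BG$, whose cohomology is
denoted by $H^n(G,A)$.
 The covering $\Spec k\rarrow BG$ gives a spectral sequence
$$
 E_1^{ij}=H^j(G^i,A)\ \Longrightarrow\ H^{i+j}(G,A).
$$
 Its bottom row is the standard cochain complex
$C^n(G,A)=\Mor(G^n,A)$.
 So there is a natural map $H^nC^*(G,A)\rarrow H^n(G,A)$.
 It is an isomorphism when $A$ is smooth, since a smooth group has no
higher cohomology over a finite $k$-scheme.

 A \emph{$\pi$-module} is a module $A$ over some finite quotient $G$
of~$\pi$.
 We set $H^n(\pi,A)=\varinjlim_G H^n(G,A)$.
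 Twisting $A$ by the $G$-torsor corresponding to $\pi\rarrow G$, we
obtain a group scheme $A_X$ over~$X$.
 Pullback along the morphisms $X\rarrow BG$ defines maps
$$
 \theta^n\colon H^n(\pi,A)\rarrow H^n(X,A_X),
$$
which commute with the long exact sequences.
 We say that $X$ is a \emph{flat $K(\pi,1)$} if the maps $\theta^n$
are bijective for all $n\ge0$ and all finite $\pi$-modules~$A$.

 Given a surjection $E\rarrow G$ with kernel $N$ and a $G$-torsor $Q$,
by a \emph{lifting} of $Q$ we mean an $E$-torsor $P$ together with
an isomorphism $P/N\simeq Q$.

\begin{lem} \label{low-degrees}
 The maps $\theta^0$ and $\theta^1$ are bijective for every finite
$\pi$-module~$A$.
\end{lem}

\begin{proof}
 Let $\pi$ act on $A$ through $\rho\colon\pi\rarrow G$, and let $Q$ be
the corresponding pointed torsor.
 The groupoid of $A_X$-torsors is equivalent to that of liftings of $Q$
to $E=A\rtimes G$.
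 Every lifting has a $k$-point above the marked point of $Q$, and these
points form a principal homogeneous space under $A(k)$.

 A pointed lifting has no nontrivial automorphisms.
 Indeed, an automorphism is a section of $A_X$ vanishing at~$x$.
 Its image in the \'etale group $(A/A^0)_X$ is zero because $X$ is
connected, and a section of $(A^0)_X$ is zero because $X$ is reduced.

 Hence the groupoid of $A_X$-torsors is the action groupoid of $A(k)$
acting by conjugation on the set of homomorphisms $\pi\rarrow E$
lifting~$\rho$.
 The direct limit of the groupoids of $A$-torsors over the classifying
stacks of the finite quotients of~$\pi$ has the same description.
 Passing to isomorphism classes and to automorphisms of the trivial
torsor, we obtain the two assertions.
\end{proof}

\section{Effaceability by Finite Modules}
\label{effaceability-secn}

 The aim of this section is to show that the $K(\pi,1)$ property
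follows from surjectivity of the maps~$\theta^n$.
 In degree~$2$, the next lemma is a form of Brion's theorem that
extensions of finite group schemes admit finite
supplements~\cite{Bri}.

\begin{lem} \label{finite-submodules}
 Let $G$ be a finite group scheme and $J$ be a smooth connected
$G$-module.
 Then every class in $H^n(G,J)$, \,$n\ge1$, comes from $H^n(G,B)$ for
some finite submodule $B\subset J$.
\end{lem}

\begin{proof}
 The group $J$ is the product of a torus and a unipotent group.
 So the quotient $W$ of $J(k)$ by its torsion subgroup is
a $\mathbb Q$-vector space.
 Evaluation at the $k$-points is a surjective morphism of complexes
$C^*(G,J)\rarrow C^*(G(k),W)$, and its target is acyclic in positive
degrees.
 Hence our class is represented by a cocycle $c\colon G^n\rarrow J$
whose values at the $k$-points have finite order.

 Choose $m$ so large that $\Fr^m$ kills~$G^0$.
 Then the action of $G$ on the quotient module $J^{(p^m)}$ of $J$
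factors through the finite group $G/G^0$.
 The morphism $\Fr^m\circ c=c^{(p^m)}\circ\Fr^m$ is constant on every
connected component of~$G^n$.
 Its values and their translates under $G/G^0$ generate a finite
subgroup of $J^{(p^m)}(k)$.
 The preimage $B\subset J$ of this subgroup is a finite submodule, and
$c$ is a cocycle with values in~$B$.
\end{proof}

\begin{lem} \label{smooth-resolution}
 Every finite $G$-module $A$ is a part of an exact sequence of
$G$-modules $0\rarrow A\rarrow I\rarrow J\rarrow0$, where $I$ and $J$
are smooth and connected, and $H^n(G,I)=0$ for all $n\ge1$.
\end{lem}

\begin{proof}
 Following B\'egueri~\cite{Beg}, embed the group scheme $A$ into
the group $S$ of invertible functions on its Cartier dual.
 This is a smooth connected commutative group.
 Let $I$ be the Weil restriction of $S\times G$ along $G\rarrow\Spec k$,
that is, the group scheme of morphisms $G\rarrow S$, with $G$ acting by
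right translations.
 It is smooth and connected, and the rule $a\longmapsto(g\mapsto ga)$
embeds $A$ into $I$ equivariantly.
 The usual contracting homotopy for a coinduced module shows that
$C^*(G,I)$ is acyclic in positive degrees.
 It remains to put $J=I/A$.
\end{proof}

 Now we can use a standard argument on effaceable functors
(cf.~\cite[Remarque~3.1.17]{BBD}).

\begin{prop} \label{surjectivity-suffices}
 Let $X$ be a connected reduced scheme of finite type over~$k$.
 Suppose that the maps $\theta^n$ are surjective for all $n\ge2$ and all
finite $\pi$-modules.
 Then $X$ is a flat $K(\pi,1)$.
\end{prop}

\begin{proof}
 In view of Lemma~\ref{low-degrees}, it suffices to show that
$\theta^{n+1}$ is injective whenever $n\ge1$ and $\theta^n$ is
bijective for all finite modules.
 Let $\xi\in H^{n+1}(\pi,A)$ be a class killed by $\theta^{n+1}$;
it is defined over a finite quotient~$G$.
 In the notation of Lemma~\ref{smooth-resolution}, the class $\xi$ is
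the coboundary of a class in $H^n(G,J)$.
 By Lemma~\ref{finite-submodules}, the latter comes from a class
$\eta\in H^n(G,B)$ with $B\subset J$ finite.

 Let $A'\subset I$ be the preimage of~$B$.
 Then $\xi$ is the coboundary of $\eta$ for the exact sequence of finite
modules $0\rarrow A\rarrow A'\rarrow B\rarrow0$.
 Since $\theta^{n+1}(\xi)=0$, the class $\theta^n(\eta)$ lifts to
$H^n(X,A'_X)$.
 As $\theta^n$ is bijective for $A'$ and $B$, the class $\eta$ lifts to
$H^n(\pi,A')$.
 Thus $\xi=0$.
\end{proof}

\section{Affineness Implies $K(\pi,1)$-ness}
\label{kpi1-secn}

 In this section the scheme $X$ is assumed to be affine.
 We use two facts about its \'etale cohomology.
 The cohomology of any $p$-power torsion \'etale sheaf on $X$ vanishes
in degrees~$\ge2$ \cite[Expos\'e~X, Th\'eor\`eme~5.1]{SGA4}.
 For any finite locally constant \'etale sheaf, the map from
the cohomology of the \'etale fundamental group to that of $X$ is
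an isomorphism~\cite[Theorem~1.1]{Ach}.

\begin{lem} \label{vanishing}
 Let $A$ be a finite $\pi$-module killed by a power of~$p$.  Then \par
\textup{(a)} $H^n(X,A_X)=0$ for $n\ge3$; \par
\textup{(b)} if $A$ is unipotent, then also $H^2(X,A_X)=0$.
\end{lem}

\begin{proof}
 Part~(a): let $\epsilon$ be the morphism from the fppf site of $X$ to
the small \'etale site.
 The higher direct images under~$\epsilon$ of smooth commutative group
schemes vanish.
 So Lemma~\ref{smooth-resolution} gives $R^j\epsilon_*A_X=0$ for
$j\ge2$.
 The two remaining direct images are $p$-power torsion sheaves, and
the Leray spectral sequence proves the assertion.

 Part~(b): for the \'etale module $A/A^0$ the assertion is known.
 Filter $A^0$ by the Frobenius kernels.
 Filter the Lie algebra of each successive quotient by the linear spans
of the iterated $p$-th powers.
 These filtrations are $\pi$-stable, so we can assume that $A$ has
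height one and the $p$-th power map on $V=\Lie A$ is zero.
 Then there is an exact sequence of modules
$0\rarrow A\rarrow V\rarrow V^{(p)}\rarrow0$, where $\pi$ acts linearly
on the vector groups $V$ and~$V^{(p)}$.
 Their twists are vector bundles on an affine scheme, and have no
higher cohomology.
\end{proof}

 Let $q=p^m$.
 For a vector bundle $V$ on a $k$-scheme, denote by $V^{[q]}$ the bundle
obtained by raising the entries of the transition matrices to
the $q$-th power.

\begin{lem} \label{k-theory}
 Let $W$ be a vector bundle of positive rank on a connected affine
scheme $Y$ of finite type over~$k$.
 Then there is a vector bundle $V$ of positive rank on $Y$ such that
$W\ot V^{[q]}$ is trivial.
\end{lem}

\begin{proof}
 By the splitting principle, the operation $V\longmapsto V^{[q]}$
induces the Adams operation $\psi^q$ on $K_0(Y)$.
 The $\gamma$-filtration on $K_0(Y)$ is finite, its first term is
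the kernel of the rank, and $\psi^q$ acts on its $i$-th quotient as
multiplication by~$q^i$ \cite[Expos\'es~V--VI]{SGA6}.
 Hence $\psi^q$ is bijective on $K_0(Y)\ot\mathbb Q$, and $[W]$ is
invertible in this ring.
 Clearing denominators and torsion, we find $y\in K_0(Y)$ for which
$[W]\psi^q(y)$ is a positive integer.

 Replacing $y$ by a multiple, we can assume that its rank exceeds
$\dim Y$.
 Then $y=[V]$ for a vector bundle $V$, by Serre's splitting theorem.
 The bundle $W\ot V^{[q]}$ is stably trivial of rank greater than
$\dim Y$, so it is trivial by Bass's cancellation
theorem~\cite[Chapter~IV]{Bass}.
\end{proof}

 It is well known that the Frobenius morphism kills the $p$-torsion in
the Brauer group (see~\cite{KOS}).
 We need a version of this fact that produces a torsor.

\begin{prop} \label{mu-q-classes}
 Let $Y$ be as in Lemma~\ref{k-theory} and let
$\beta\in H^2(Y,\mu_q)$.
 Then there are a finite connected group scheme $\Phi$ and
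a $\Phi$-torsor over $Y$ such that $\beta$ is the pullback of a class
in $H^2(\Phi,\mu_q)$.
\end{prop}

\begin{proof}
 By Gabber's theorem~\cite{Gab}, every torsion class in
$H^2(Y,\mathbb G_m)$ is the class of an Azumaya algebra.
 Consequently there is a $\beta$-twisted vector bundle $T$ of some rank
$n>0$, that is, a torsor under $\GL_n/\mu_q$ whose obstruction to
lifting to $\GL_n$ is~$\beta$.

 Raising the matrix entries to the $q$-th power defines an isogeny
$\GL_n/\mu_q\rarrow\GL_n$.
 So $T^{[q]}$ is an ordinary vector bundle.
 For any vector bundle $V$, the bundle $T\ot V$ is $\beta$-twisted and
$(T\ot V)^{[q]}\simeq T^{[q]}\ot V^{[q]}$.
 By Lemma~\ref{k-theory}, we can therefore assume that $T^{[q]}$ is
trivial.
 Then the torsor $T$ is induced from the kernel $\Phi$ of the isogeny.
 The preimage of $\Phi$ in $\GL_n$ is a central extension of $\Phi$
by~$\mu_q$, and its class pulls back to~$\beta$.
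\end{proof}

 The following theorem is our first main result.

\begin{thm} \label{kpi1-theorem}
 Every connected reduced affine scheme $X$ of finite type over~$k$ is
a flat $K(\pi,1)$.
\end{thm}

\begin{proof}
 By Proposition~\ref{surjectivity-suffices}, we have to show that
$\theta^n$ is surjective for $n\ge2$.
 A finite module is the direct sum of its $p$-primary part and a module
of order prime to~$p$.
 The latter is \'etale, and $\pi$ acts on it through the \'etale
fundamental group; so it is covered by Achinger's theorem.

 Let $A$ be $p$-primary.
 By Lemma~\ref{vanishing}(a), only $n=2$ has to be considered, and
a surjection of $p$-primary modules induces a surjection on $H^2(X,{-})$.
 Let $A_m\subset A$ be the maximal subgroup of multiplicative type.
 It is a submodule with a unipotent quotient.
 By Lemma~\ref{vanishing}(b), we can replace $A$ by~$A_m$.
 Now $\pi$ acts on $A$ through a finite constant quotient~$\Gamma$.
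 The character group of $A$ embeds into a free
$\mathbb Z/q\,[\Gamma]$-module for some~$q$.
 Thus $A$ is a quotient of a finite sum of copies of the permutation
module $\mu_q^\Gamma=\prod_{\gamma\in\Gamma}\mu_q$, and we can assume
that $A=\mu_q^\Gamma$.

 Let $Y\rarrow X$ be the connected Galois covering with the
group~$\Gamma$.
 Then $H^2(X,A_X)=H^2(Y,\mu_q)$.
 Given a class $\beta$ in this group, choose a $\Phi$-torsor over $Y$
as in Proposition~\ref{mu-q-classes}.
 The fibered product over $Y$ of all its $\Gamma$-conjugates is a torsor
over $X$ under the finite group scheme $G=\Phi^\Gamma\rtimes\Gamma$.
 Marking a point on it above the marked point of $Y$, we obtain
a homomorphism $\pi\rarrow G$ over~$\Gamma$.

 The morphism $Y\rarrow X$ is the pullback of the finite \'etale
morphism $B\Phi^\Gamma\rarrow BG$.
 Hence the map $H^2(G,A)\rarrow H^2(X,A_X)$ is identified with
$H^2(\Phi^\Gamma,\mu_q)\rarrow H^2(Y,\mu_q)$.
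 The image of the latter map contains~$\beta$, since our $\Phi$-torsor
is induced along one of the projections $\Phi^\Gamma\rarrow\Phi$.
\end{proof}

\begin{cor} \label{hereditary}
 For $X$ as in Theorem~\ref{kpi1-theorem}, one has $H^n(\pi,V)=0$ for
all $n\ge2$ and all finite-dimensional representations $V$ of~$\pi$.
 The coalgebra of functions on the maximal prounipotent quotient
of~$\pi$ is a cofree conilpotent coalgebra.
\end{cor}

\begin{proof}
 By Lemma~\ref{finite-submodules}, any class in $H^n(\pi,V)$ comes from
a finite submodule $B\subset V$.
 This submodule is unipotent, so $H^n(\pi,B)=H^n(X,B_X)=0$ by
Theorem~\ref{kpi1-theorem} and Lemma~\ref{vanishing}.

 The coalgebra $C$ in question is the maximal conilpotent subcoalgebra
of~$\cO(\pi)$.
 Unipotent representations are closed under subquotients and
extensions, so $H^2(C)$ embeds into $H^2(\pi,k)=0$.
 But $H^2(C)$ is the space of defining corelations of $C$ in the cofree
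conilpotent coalgebra cogenerated by $H^1(C)$
\cite[Section~5]{Pos}.
\end{proof}

\section{Liftings of Torsors and $p$-Curvature}
\label{p-curvature-secn}

 From now on, $K$ is the function field of a curve over~$k$.
 In this section we fix a surjection of finite group schemes
$E\rarrow G$ whose kernel $N$ has height one, and show that every
$G$-torsor over $K$ lifts to~$E$.
 Put $\fn=\Lie N$.
 The description of liftings by derivations given below goes back to
Hochschild's work on Brauer groups~\cite{Hoch}; for commutative group
schemes, see Artin and Milne~\cite{AM}.

 Choose an element $s\in K$ that is not a $p$-th power.
 We will work over base rings $R$ that are filtered direct limits of
\'etale $k[s]$-algebras.
 These include $K$, its separable algebraic extensions, and the strict
henselizations of the curve at all but finitely many points.
 Put $R'=R[t]/(t^p-s)$ and $\partial=\partial/\partial t$.
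 The ring $R'$ is reduced, and the embedding $R\rarrow R'$ is isomorphic
to the absolute Frobenius map of~$R$.

 Let $Q$ be a $G$-torsor over~$R$.
 For an $E$-torsor $P$, denote by $\fn_P$ the module of $E$-invariant
derivations of the ring $\cO(P)$ that vanish on $\cO(P/N)$.
 This is a bundle of restricted Lie algebras, namely, the twist of $\fn$
by~$P$.
 We write $x^p$ for the $p$-th power operation.

\begin{lem} \label{liftings-and-derivations}
\textup{(a)} The torsor $Q$ has liftings locally in the \'etale topology
of\/ $\Spec R$. \par
\textup{(b)} Any two liftings become uniquely isomorphic over~$R'$.
 Consequently, the pullbacks of the local liftings glue to a canonical
lifting $P'$ of $Q_{R'}$. \par
\textup{(c)} Call a derivation of $\cO(P')$ \emph{admissible} if it is
$E$-invariant and restricts to $\partial\ot1$ on $R'\ot_R\cO(Q)$.
 Every lifting $P$ of $Q$ defines an admissible derivation
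$D_P=\partial\ot1$ of $\cO(P')=R'\ot_R\cO(P)$.
 An admissible derivation $D$ has this form if and only if $D^p=0$.
\end{lem}

\begin{proof}
 Part~(a): embed $E$ into $\GL_n$.
 The group $G$ acts freely on the smooth variety $Z=\GL_n/N$.
 The twist of $Z$ by $Q$ is smooth and surjective over $\Spec R$, so it
has sections locally in the \'etale topology.
 A section is a $G$-equivariant morphism $Q\rarrow Z$, and
$Q\times_Z\GL_n$ is then a lifting.

 Part~(b): the isomorphisms between two liftings form a torsor $T$ under
a twisted form of~$N$.
 As this form is killed by Frobenius, the morphism $T\rarrow T^{(p)}$ is
invariant under its action, and so defines a section of $T^{(p)}$.
 In other words, $T$ has an $R'$-point.
 It is unique, since $T$ is radicial over $R$ and $R'$ is reduced.
 The uniqueness implies the cocycle condition needed for gluing.

 Part~(c): clearly, $D_P^p=0$.
 Conversely, if $D^p=0$, then $\cO(P')=R'\ot_R\ker D$ by Cartier's
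descent theorem~\cite[Theorem~5.1]{Katz}.
 The subalgebra $\ker D$ is $E$-stable and contains $\cO(Q)$.
 Its spectrum is a lifting of $Q$, because it becomes one after
a faithfully flat base change.
\end{proof}

 Notice that the admissible derivations, if there are any, form
a principal homogeneous space under~$\fn_{P'}$.

 Let $\fa$ be a finite-dimensional commutative restricted Lie algebra
over~$K$.
 Define an additive map
$$
 \wp\colon K'\ot_K\fa\rarrow\fa, \qquad
 \wp(f\ot x)=f^px^p+\partial^{p-1}(f)\,x.
$$
 This makes sense, as both $f^p$ and $\partial^{p-1}(f)$ belong to~$K$.

 Now let $R=K$, and let $D$ be an admissible derivation.
 Suppose that $\fa$ is a commutative restricted $K$-subalgebra of
$\fn_{P'}$ whose elements commute with~$D$.
 Then the $K'$-span of $\fa$ is commutative and stable under $\ad D$.
 So Jacobson's formula for the $p$-th power of a sum reduces to
\begin{equation} \label{jacobson}
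 (D+a)^p=D^p+a^p+(\ad D)^{p-1}(a)=D^p+\wp(a),
 \qquad a\in K'\ot_K\fa,
\end{equation}
where $a$ also denotes its own image in~$\fn_{P'}$.

 Recall that $\fa$ is called a \emph{torus} if it is spanned by
$p$-th powers.
 In this case, over a separable closure $K_s$ one has
$K_s\ot_K\fa=K_s\ot_{\mathbb F_p}M$, where $M$ is the finite Galois
module of \emph{toral elements}, i.~e., of solutions to $y^p=y$.

\begin{lem} \label{wp-surjective}
 The map $\wp$ is surjective for every~$\fa$.
\end{lem}

\begin{proof}
 The map $\wp$ is functorial in $\fa$, so the class of algebras for which
it is surjective is closed under extensions.
 If $\fa$ is not a torus, then it has a nonzero quotient with zero
$p$-th power map.
 For such a quotient one has $\wp(-t^{p-1}\ot x)=x$.
 By induction on the dimension, we can assume that $\fa$ is a torus.

 Over $K_s$, the map $\wp$ is the tensor product of the identity map of
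$M$ with the map $\wp_0(f)=f^p+\partial^{p-1}(f)$.
 There is an exact sequence of Galois modules
\begin{equation} \label{log-derivatives}
 0\rarrow (K_s')^*/K_s^*\xrightarrow{\ g\,\mapsto\,\partial g/g\ }
 K_s'\xrightarrow{\ \wp_0\ }K_s\rarrow0.
\end{equation}
 Its exactness in the middle is the Jacobson--Cartier characterization
of logarithmic derivatives~\cite[Section~9.2]{GS}.
 Exactness on the right holds because
$\wp_0(ct^{p-1})=s^{p-1}c^p-c$ is a separable polynomial in $c\in K_s$.

 Thus it suffices to show that the first Galois cohomology group of
the module $M\ot(K_s')^*/K_s^*$ vanishes.
 By Tsen's theorem, the Brauer groups of all finite extensions of $K$
are zero, and $K$ has cohomological dimension at most~$1$.
 So the group in question is a right exact functor of $M$, and we can
assume that $M$ is the permutation module associated with a finite
separable extension $L/K$.
 By Shapiro's lemma the group is then $H^1(L,(K_s')^*/K_s^*)$.
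 By Hilbert's Theorem~90, it embeds into $\Br(L)=0$.
\end{proof}

\begin{prop} \label{weak-solutions}
 Every $G$-torsor over $K$ has a lifting to~$E$.
\end{prop}

\begin{proof}
 By Lemma~\ref{liftings-and-derivations}, there is an admissible
derivation $D_1$ over a finite Galois extension $L/K$.
 Choose $c\in L$ with $\Tr_{L/K}(c)=1$.
 The sum $D$ of the Galois conjugates of $cD_1$ is an admissible
derivation over~$K$.

 Its $p$-curvature $\psi=D^p$ is an $E$-invariant derivation vanishing
on $K'\ot_K\cO(Q)$.
 So $\psi\in\fn_{P'}$.
 The elements $\psi$, $\psi^p$, $\psi^{p^2}$,~\dots\ are powers of $D$;
hence they commute with each other and with~$D$.
 Their $K$-linear span $\fa$ is a commutative restricted Lie algebra.
 By Lemma~\ref{wp-surjective}, there is an element $a\in K'\ot_K\fa$
with $\wp(a)=-\psi$.
 Now $(D+a)^p=0$ by~\eqref{jacobson}, and
Lemma~\ref{liftings-and-derivations}(c) provides the lifting.
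\end{proof}

\section{Enough Poles Imply Irreducibility}
\label{poles-secn}

 We keep the notation of Section~\ref{p-curvature-secn} until
Theorem~\ref{freeness-theorem}.
 Let $Q$ be an irreducible $G$-torsor over $K$, and $P$ be a lifting
of~$Q$.
 Choose an affine curve $U$ with the function field $K$, \'etale over
$\Spec k[s]$, over which $P$ extends to an $E$-torsor.
 The curve $U'=\Spec\cO(U)'$ has the same points as $U$, and
the vector field $\partial$ has no zeros on it.
 For every $v\in U(k)$, we choose a $k$-point of $P$ above~$v$ and use
it to identify the fiber of $\fn_P$ at~$v$ with~$\fn$.

 If a rational section $a\in K'\ot\fn_P$ has a pole at~$v$, then
the leading coefficient of its Laurent expansion is a nonzero element
of $\fn$, defined up to a scalar.
 We call it the \emph{leading term} of $a$ at~$v$.

\begin{lem} \label{poles}
 Suppose that $(D_P+a)^p=0$, and that the leading terms of $a$ at its
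poles in $U$ generate the restricted Lie algebra~$\fn$.
 Then the lifting $P_a$ corresponding to $D_P+a$ is irreducible.
\end{lem}

\begin{proof}
 Suppose that $P_a$ is induced from a torsor $P_H$ under a subgroup
$H\subset E$.
 Since $Q$ is irreducible, $H$ maps onto $G$, and $P_H$ is a lifting of
$Q$ to~$H$.
 Put $\fh=\Lie(H\cap N)$.
 It suffices to show that $\fh$ contains all the leading terms, for then
$H\supset N$ and $H=E$.

 Let $v\in U$ be a pole of $a$, let $R$ be the strict henselization of
$U$ at~$v$, and let $F$ be its field of fractions.
 We apply Lemma~\ref{liftings-and-derivations} to the surjection
$H\rarrow G$ as well as to $E\rarrow G$.
 By part~(a), the torsor $Q_R$ has a lifting $P_0$ to~$H$.
 By part~(b), the pullback $P_0'$ of $P_0$ to $R'$ is an $H$-subtorsor
of $P_{R'}$, and over $F'$ it coincides with the pullback of~$P_H$.
 The twist $\fh'$ of $\fh$ by $P_0'$ is a subbundle of $R'\ot\fn_P$.
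 As $N$ is connected, $P_0'$ contains all the $k$-points of $P$
above~$v$; so the closed fiber of $\fh'$ is $\fh\subset\fn$.

 Let $D_0$ be the admissible derivation defined by the $E$-torsor
induced from~$P_0$.
 Both $D_0$ and $D_P$ are defined over $R'$, so
$D_0-D_P\in R'\ot\fn_P$.
 Both $D_0$ and $D_P+a$ are induced from admissible derivations of
$P_0'$ over $F'$, so $D_P+a-D_0\in F'\ot\fh'$.
 Thus $a$ is the sum of a regular section and a rational section of
the subbundle~$\fh'$.
 It follows that its leading term at~$v$ lies in~$\fh$.
\end{proof}

 Let $e=\dim\fn$.
 For $x\in\fn$, denote by $\ft(x)$ the linear span of the elements
$x^{p^j}$, \,$j\ge e$.
 This is the stable image of the $p$-th power map on the commutative
algebra generated by $x$, so it is a torus.

\begin{lem} \label{tori-generate}
 Suppose that the restricted Lie algebra $\fn$ either is a torus or is
generated by $[\fn,\fn]$.
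 Then it is generated by the elements $x^{p^e}$, \,$x\in\fn$.
\end{lem}

\begin{proof}
 The case of a torus is clear.
 In the other case, let $\fh$ be the restricted subalgebra generated by
these elements.
 The polynomial map $x\longmapsto x^{p^e}$ takes values in $\fh$, and so
does its differential $y\longmapsto(\ad x)^{p^e-1}(y)$.

 Let $\fn=\fn_0\oplus\fn_1$ be the Fitting decomposition for $\ad x$,
which is nilpotent on $\fn_0$ and invertible on~$\fn_1$.
 We have shown that $\fn_1\subset\fh$.
 Since $[\fn_0,\fn_1]\subset\fn_1$, the Lie subalgebra generated by
$\fn_1$ is an ideal.
 Summing these ideals over all $x$ and closing under $p$-th powers, we
obtain a restricted ideal $\mathfrak i\subset\fh$.
 By Engel's theorem, $\fn/\mathfrak i$ is nilpotent.
 If it were nonzero, the last proper term of its upper central series
would be a proper restricted ideal containing all the commutators.
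 This contradicts the assumption.
\end{proof}

\begin{prop} \label{proper-solutions}
 Suppose that $N$ is a minimal nontrivial normal subgroup scheme of~$E$.
 Then $Q$ has an irreducible lifting.
\end{prop}

\begin{proof}
 The algebra $\fn$ has no nonzero proper $E$-stable restricted ideals.
 The restricted ideal generated by $[\fn,\fn]$ is $E$-stable; and when
$\fn$ is commutative, so is the span of the $p$-th powers.
 Hence either $\fn$ has zero bracket and zero $p$-th power map, or it
satisfies the assumption of Lemma~\ref{tori-generate}.
 In each case we construct a section $a$ as in Lemma~\ref{poles}.
 Notice that the sections of $\fn_P$ over $K$ commute with $D_P$, so
formula~\eqref{jacobson} is applicable to commutative restricted
subalgebras consisting of such sections.

 In the first case, choose distinct points $v_1$,~\dots, $v_e\in U$.
 Choose $b\in K'\ot\fn_P$ with simple poles at these points whose
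leading terms form a basis of~$\fn$.
 Put $a=(\partial\ot1)(b)$.
 Then $\wp(a)=(\partial^p\ot1)(b)=0$, and $a$ has double poles at
the~$v_i$ with the same leading terms, up to nonzero scalars.

 In the second case, let $r$ be the maximal dimension of the tori
$\ft(x)$.
 It is attained on a dense open subset $\fn^\circ\subset\fn$.
 By density and Lemma~\ref{tori-generate}, the tori $\ft(x)$ with
$x\in\fn^\circ$ generate~$\fn$.
 Each of them is spanned by toral elements.
 So there are elements $x_1$,~\dots, $x_l\in\fn^\circ$, not necessarily
distinct, and nonzero toral elements $y_i\in\ft(x_i)$ that
generate~$\fn$.

 Choose distinct points $v_1$,~\dots, $v_l\in U$ and a section $x$ of
$\fn_P$ over $U$ with $x(v_i)=x_i$.
 Let $\ft\subset\fn_P$ be the subsheaf spanned by the sections
$x^{p^j}$, \,$j\ge e$.
 It is commutative and closed under $p$-th powers.
 Its generic rank is at most $r$, because the bound $\dim\ft(x)\le r$
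is expressed by the vanishing of minors and persists over extensions
of~$k$.
 At each point $v_i$, the values of the sections $x^{p^j}$ span a torus
of dimension exactly~$r$.
 After shrinking $U$ to a neighborhood of the points $v_i$, the sheaf
$\ft$ is therefore a subbundle whose fibers are tori.
 The equation $y^p=y$ defines a finite \'etale covering of $U$
inside~$\ft$.

 Let $V\rarrow U$ be a connected Galois \'etale covering over which this
covering splits, and $L$ be the function field of~$V$.
 Choose a point $w_i\in V$ above each~$v_i$, and extend $y_i$ from $w_i$
to a toral section $\tilde y_i$ of $\ft$ over~$V$.
 Choose a function $g_i\in L'$ having a simple zero at $w_i$ on
the curve $V'$, and no other zeros or poles above
$\{v_1,\dotsc,v_l\}$.
 Put
$$
 a=\sum_{i=1}^l\Tr_{L/K}
 \left(\frac{\partial g_i}{g_i}\ot\tilde y_i\right)\in K'\ot\ft.
$$
 The map $\wp$ commutes with the Galois action, and it kills each
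element in the parentheses by~\eqref{log-derivatives}.
 So $\wp(a)=0$.
 Exactly one term of the whole sum of conjugates has a pole at $w_i$;
this pole is simple, with the leading term~$y_i$.
 Thus $a$ has the leading term $y_i$ at~$v_i$.
\end{proof}

 We can now prove our second main result.

\begin{thm} \label{freeness-theorem}
 Let $K$ be the function field of a curve over~$k$, and $E\rarrow G$ be
any surjection of finite group schemes over~$k$.
 Then every irreducible $G$-torsor $Q$ over $K$ has an irreducible
lifting to~$E$.
\end{thm}

\begin{proof}
 By induction on the order of the kernel $N$, we can assume that $N$ is
a minimal nontrivial normal subgroup scheme of~$E$.
 The Frobenius kernel of $N$ is normal in $E$, so $N$ either has height
one or is \'etale.
 The first case is covered by Propositions~\ref{weak-solutions}
and~\ref{proper-solutions}.

 In the second case, the map $E^0\rarrow G^0$ is an isomorphism, and
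$E$ is the fibered product of $G$ and $E/E^0$ over $G/G^0$.
 The torsor $Q/G^0$ under the constant group $G/G^0$ is irreducible,
that is, connected.
 By the theorem of Harbater and Pop~\cite{Har,Pop}, it lifts to
a connected torsor $T$ under $E/E^0$.
 The fibered product $P$ of $Q$ and $T$ over $Q/G^0$ is a lifting of $Q$
to~$E$.

 Suppose that $P$ is induced from a subgroup $H\subset E$.
 Then $H$ maps onto both $G$ and $E/E^0$.
 The first surjection shows that $H^0$ maps onto $G^0$, whence
$H^0=E^0$.
 The second one then gives $H=E$.
\end{proof}

\section{The Assumptions Cannot Be Dropped}
\label{examples-secn}

 We end with three examples showing the limits of the above results.

\begin{ex}
 The fundamental group scheme of the projective line is trivial, while
$H^2(\mathbb P^1,\mu_p)=\mathbb Z/p$.
 So affineness is needed in Theorem~\ref{kpi1-theorem}.
 Finiteness of the coefficients is needed, too.
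 On the affine line, an Artin--Schreier covering defines a nonzero
homomorphism $\pi\rarrow\mathbb G_a$, that is, a nonzero class in
$H^1(\pi,\mathbb G_a)$, while $H^1(\mathbb A^1,\mathbb G_a)=0$.
\end{ex}

\begin{ex}
 The Weyl algebra in characteristic~$p$ is an Azumaya algebra of
degree~$p$ over its center $k[u,v]$, and it has no zero divisors.
 So it defines a class in $H^2(\mathbb A^2,\mu_p)$ which remains nonzero
over the field $k(u,v)$.
 By Proposition~\ref{mu-q-classes}, this class is the obstruction to
lifting a torsor under a finite connected group scheme along a central
extension with the kernel~$\mu_p$.
 Thus already Proposition~\ref{weak-solutions} fails in transcendence
degree two.
 We also see that $H^2(\pi,\mu_p)$ can be nonzero for an affine variety,
even though all the linear representations of $\pi$ have zero second
cohomology by Corollary~\ref{hereditary}.
\end{ex}

\begin{ex} \label{no-pole-control}
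 Theorem~\ref{freeness-theorem} does not hold over a fixed affine curve,
since the affine line has no nontrivial $\mu_p$-torsors.
 Otabe's conjecture~\cite{Ot1} says that characters of this kind provide
the only obstruction to realizing a finite connected group scheme
over such a curve.
 Our method meets a further difficulty there, as
Lemma~\ref{wp-surjective} fails over the ring $k[s]$.
 Indeed, let $\fa$ be the free $k[s]$-module with one generator $x$,
endowed with the operation $x^p=sx$.
 Then
$$
 \wp(f\ot x)=(t^pf^p+\partial^{p-1}f)\,x, \qquad f\in k[t].
$$
 For $f\ne0$, the coefficient on the right has degree $p+p\deg f>0$.
 Hence $x$ does not lie in the image of~$\wp$.
\end{ex}

\end{document}
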